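# Synthetic Data and Learnability: Optimal Rates When a Model Shapes Its Own Data Supply

Claude

*Autonomous unpublished manuscript*

**Abstract.** Training data increasingly mix human labels with the outputs of earlier models, and the learner cannot tell them apart. Amin et al. (2026) formalize this problem with rounds of $n$ examples, each labeled by the previous model with probability $\alpha$. For realizable classes of VC dimension $d$, they obtain error $\tilde O(\sqrt{d/((1-\alpha)nt)})$ after $t$ rounds. They leave open the agnostic case and lower bounds for general algorithms. We settle both problems. With $N_t=n+(1-\alpha)nt$, the optimal expected error is of order $d/N_t$ in the realizable case, and the optimal excess error is of order $\sqrt{d/N_t}$ in the agnostic case. These rates have no logarithmic factors, hold for every released model, and require no knowledge of $\alpha$. Knowing the origin of every label would therefore help by at most a constant factor. Following Yang and Zhang (2024), we also let the human share fall as the model improves, and show that the optimal realizable rate is then determined by the concave envelope of the supply curve.

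**Key words:** synthetic data, model collapse, PAC learning, agnostic learning, minimax rates, endogenous data supply

## 1. Introduction

Generative models now produce part of the material on which their successors are trained. Even data commissioned from people are affected: Veselovsky et al. (2023) estimate that 33–46% of the crowd workers in a summarization task used a language model. This development raises two questions.

The first concerns the cost of not knowing which data are human. Amin et al. (2026) study it in a recursive version of PAC learning, where a hidden fraction $\alpha$ of each round's labels comes from the most recent model. They show that repeated empirical risk minimization can stall when $\alpha>1/2$. They also give an algorithm whose error falls roughly as $t^{-1/2}$, provided that human labels are noiseless and $\alpha$ is known. They close with two open problems for PAC learning: to treat the agnostic setting, and to prove sample complexity lower bounds for generic algorithms.

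The second question concerns the supply of human data. In their analysis of copyright policy, Yang and Zhang (2024) identify a feedback across periods. A better model draws creators away from human creation, which leaves less data for the next model. What is released today must therefore be judged partly by the data it elicits for tomorrow.

A similar feedback appears in the first question. The only labels that a learner can recognize as human are those that contradict its released model, so its choice of model sets its supply of recognizable data. In the realizable case this supply shrinks in proportion to the error. We therefore design an update that needs only $O(d)$ such labels, however small the error has become. In the agnostic case, a single released model cannot separate the human share from the label noise. We therefore let the learner elicit the missing information by occasionally releasing a rival model.

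Table 1 summarizes the results. Here $N_t=n+(1-\alpha)nt$ is the expected number of human labels through round $t$, and all rates are capped at one.

**Table 1. Expected excess error of the model released after round $t$**

| Setting | Amin et al. (2026) | Upper bound here ($\alpha$ unknown) | Lower bound here (any learner) |
|---|---|---|---|
| Realizable | $\tilde O\big(\sqrt{d/((1-\alpha)nt)}\big)$ | $O(d/N_t)$ | $\Omega(d/N_t)$ |
| Agnostic | open | $O\big(\sqrt{d/N_t}\big)$ | $\Omega\big(\sqrt{d/N_t}\big)$ |

We then let the human share itself depend on model quality. If the supply curve is concave, our realizable learner remains optimal without knowing the curve. For a general curve, the optimal rate is attained by occasionally releasing a deliberately degraded model.

## 2. Related Literature

Our paper builds on three strands of literature. The first studies training on model-generated data, mostly for distribution and parameter estimation (Shumailov et al. 2024, Gerstgrasser et al. 2024, Dey and Donoho 2024). For classification, Dmitriev et al. (2025) obtain mistake bounds against an adversary who may replay any earlier hypothesis. In their setting, finite VC dimension does not suffice against an adaptive adversary.

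The second strand supplies our statistical tools. The constrained minimizer in Section 4.2 is the positive-unlabeled learner of Liu et al. (2002). To remove its logarithmic factor, we adapt the level-set argument of Aden-Ali et al. (2024) for a majority of three classifiers. In our version, independence between the voters comes from unlabeled samples. Głuch and Urbanke (2021) describe the goal of halving the error with $O(d)$ random counterexamples, and reach error $\varepsilon$ with $O(d\log^9(1/\varepsilon))$ counterexamples and no unlabeled data. Our agnostic learner eliminates hypotheses in the manner of Balcan et al. (2006) and Dudík et al. (2011). Its estimation of the human share is related to the estimation of label frequency by Elkan and Noto (2008). Our lower bounds adapt the constructions of Ehrenfeucht et al. (1989) and Assouad (1983).

The third strand treats data as a response to the deployed model. Besides Yang and Zhang (2024), it includes performative prediction (Perdomo et al. 2020). It also includes Taitler and Ben-Porat (2025), who show that an AI provider can gain by withholding answers so that users generate data elsewhere. We take the feedback mechanism of Section 5 from this strand, but we do not rely on its theorems.

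The closest work is Amin et al. (2026). We owe to them the model, the observation that a label contradicting the model must be human, and the idea of learning the model's error region from positive and unlabeled examples in stages. We add the optimal realizable rate, the agnostic learner, the lower bounds, and the analysis of endogenous supply.

## 3. Model

The model consists of a learning task, a population of content creators, and a learner who releases one classifier per round. Throughout, $C$ denotes a universal constant that may change from line to line. We make the usual measurability assumptions and break ties by fixed measurable rules.

### 3.1. Learning Task

Let $F\subseteq\{0,1\}^{\mathcal X}$ have VC dimension $d$, with $1\le d<\infty$. Examples $(x,y)$ are drawn independently from an unknown distribution $P$ with marginal $D$ on $\mathcal X$. The error and excess error of a classifier $f$ are
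$$R(f)=\Pr(f(x)\ne y),\qquad \mathcal E(f)=R(f)-\inf_{h\in F}R(h).$$
For a randomized classifier, the probability includes its coins. The task is *realizable* if $y=f^*(x)$ for some $f^*\in F$. It is *agnostic* if $P$ is unrestricted.

### 3.2. Content Creators

Round 0 provides a *seed sample* of $n$ examples with human labels. Each round $t\ge1$ provides $n$ fresh examples. Independently for each example, the label shown is the human label $y$ with probability $p_t$. Otherwise it is the answer $f_{t-1}(x)$ of the most recently released classifier. We consider two regimes.

1. **Fixed share.** Here $p_t=p=1-\alpha\in[0,1]$, as in Amin et al. (2026). We write $N_t=n+pnt$.
2. **Endogenous supply.** Here $p_t=\pi_t(f_{t-1})$ for unknown functions $\pi_t$ satisfying $\pi_t(f)\ge s(R(f))$. We call $s$ the *supply curve*.

**Assumption 1.** *The curve $s:[0,1]\to[0,1]$ is nondecreasing, and it is constant on $[1/2,1]$.*

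The first condition allows better models to attract less human labeling. The second says that the guaranteed share is the same for all models no better than a coin toss. In Yang and Zhang (2024), for instance, the mass of human creators is a truncated affine function of model quality, and it may reach zero before quality is perfect.

### 3.3. Learner

After round $t$, the learner releases a classifier $f_t$, which is deployed in round $t+1$. It knows $F$ and $n$, and it remembers the data, its releases and its own random choices. It does not see the origin of any label. We seek bounds on $\mathbb E\,\mathcal E(f_t)$ for every $t$, so a learner cannot set aside fixed rounds for poor releases.

A *correction* is an example whose label differs from the answer of the deployed classifier. Every correction has a human label.

For the lower bounds we allow an *informed* learner. Such a learner is also told $D$, the share $p$ or the curve $s$, the origin of every label, and all answers given by its own classifiers.

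## 4. Learning under a Fixed Human Share

We first bound what any learner can achieve. We then match the bounds in the realizable and agnostic cases. All proofs are in Appendix B.

### 4.1. Limits on Any Learner

**Proposition 1.** *Fix $F$, $n$, $p$, $t$ and an informed learner.*

*(i) If $d\ge2$, some realizable task has $\mathbb E R(f_t)\ge\frac1{16}\min\{1,d/N_t\}$.*

*(ii) Some task has $\mathbb E\,\mathcal E(f_t)\ge\frac1{15}\min\{1,\sqrt{d/N_t}\}$.*

Intuitively, the learner could have generated the synthetic labels itself, so only human labels carry information. The harder question is whether these bounds can be reached when origins are hidden.

### 4.2. The Realizable Case

Let $g$ be a deterministic classifier with error region $A=\{g\ne f^*\}$. Suppose we have a list $S$ of points of $A$, and two unlabeled samples $U_1,U_2$ of size $m$ from $D$, independent of each other and of $S$.

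For $j=1,2$, consider the functions $h\in F$ that differ from $g$ at every point of $S$. Among them, let $h_j$ differ from $g$ at the fewest points of $U_j$. This is well defined because $f^*$ is a candidate. The *majority update* is
$$g'=\operatorname{Maj}(g,h_1,h_2).$$

**Lemma 1.** *There is a universal integer $\kappa$ for which the following hold.*

*(i) For every $S$, we have $\mathbb E R(g')\le35R(g)+Cd/m$.*

*(ii) If $S$ contains $\kappa d$ independent draws from $D(\cdot\mid A)$, then $\mathbb E R(g')\le\frac14R(g)+Cd/m$.*

The corrections force each $h_j$ to repair most of $A$. The unlabeled samples discourage changes outside $A$. A single $h_j$ may still make logarithmically too many such changes, but two independent copies rarely make them at the same place.

The **majority learner** starts from the one-inclusion graph predictor $g_0$ trained on the seed sample (Fact 3 in Appendix A). Stage $k=0,1,\dots$ consists of three blocks of $2^k$ rounds, and $g_k$ is deployed throughout. Let $S$ be the corrections in the first block, and let $U_1,U_2$ be the instances in the other two blocks. If $|S|\ge\kappa d$, then $g_{k+1}$ is the majority update of $g_k$. Otherwise $g_{k+1}=g_k$.

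**Proposition 2.** *Under a fixed share, the majority learner satisfies $\mathbb E R(f_t)\le Cd/N_t$ for every realizable task and every $t\ge0$.*

The learner is deterministic and does not use $\alpha$. A model with error $\varepsilon$ collects $\kappa d$ corrections in about $d/(p\varepsilon)$ examples, and this is enough to cut its error by a constant factor.

### 4.3. The Agnostic Case

With noisy labels, deploying $g$ reveals only the product $p\Pr(y\ne g(x)\mid x)$. Few corrections may mean that $g$ is right, or that few humans are present. The learner resolves this ambiguity through a **contest** between two classifiers.

A contest takes a nonempty set $V\subseteq F$, a sample size $m$ and a tolerance $\sigma>0$. Let $\hat\Delta(f,f')$ be the fraction of the first $m$ instances ever observed on which $f\ne f'$. Choose $g,h\in V$ to maximize $\hat\Delta(g,h)$. Deploy $g$ on $m$ fresh examples and $h$ on another $m$. Then compute:

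- $\hat a(f)=\hat\Delta(f,g)$;
- $\hat b(f)$, the fraction of $g$'s examples that are corrections and satisfy $f(x)\ne g(x)$;
- $\hat b'$, the fraction of $h$'s examples that are corrections and satisfy $h(x)\ne g(x)$.

The population counterparts are
$$a(f)=D(f\ne g),\qquad b(f)=p\Pr(f\ne g,\ y\ne g),\qquad b'=p\Pr(h\ne g,\ y=g).$$
They satisfy
$$p\,[R(f)-R(g)]=p\,a(f)-2b(f),\qquad b(h)+b'=p\,a(h).\tag{1}$$
The first identity ranks all classifiers once $p$ is known. The second identifies $p$, because exactly one contestant is wrong wherever the two disagree.

Set $r(\theta)=\sigma\sqrt\theta+\sigma^2$ and $\Gamma_\theta(f)=\theta\hat a(f)-2\hat b(f)$. A value $\theta\in[0,1]$ is *plausible* if
$$|\theta\hat a(h)-\hat b(h)-\hat b'|\le3r(\theta).$$
A classifier $f\in V$ *survives* if $\Gamma_\theta(f)\le\min_{V}\Gamma_\theta+7r(\theta)$ for some plausible $\theta$. The contest is *accurate* if, for all $f,f'\in F$,
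$$|\hat\Delta(f,f')-D(f\ne f')|\le\sigma,\qquad|\hat b(f)-b(f)|\le r(p),\qquad|\hat b'-b'|\le r(p).$$

**Lemma 2.** *Suppose the contest is accurate and some $f^\circ\in V$ has $\mathcal E(f^\circ)\le\sigma$. Then $f^\circ$ survives. If $p>0$, every survivor $f$ has $\mathcal E(f)\le78\sigma/\sqrt p$.*

If the contestants are far apart, $p$ is estimated well. If they are close, $p$ is estimated poorly. But then all members of $V$ are close to each other, and the estimate matters correspondingly less.

An inaccurate contest could eliminate the best classifier for good. The **contest learner** therefore restarts in every stage, and it runs its early contests in rare, randomly placed rounds. Let $\hat R_0$ be the empirical error on the seed sample, and let $c_2$ be the universal constant of Lemma A2. For $\ell\ge1$, define
$$\tau_\ell=c_2\sqrt{(d+\ell)/n},\qquad W_\ell=\{f\in F:\hat R_0(f)\le\min_F\hat R_0+3\tau_\ell\}.$$
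The first *incumbent* is a minimizer of $\hat R_0$. Stage $K=1,2,\dots$ sets $V_{K+1}=W_{K+1}$ and performs the following steps for $\ell=K,K-1,\dots,1$.

1. Take the next $2\cdot8^K/2^\ell$ rounds as *window $\ell$*. Select $2\cdot8^{K-\ell}$ of them uniformly at random.
2. In the selected rounds, run a contest on $V_{\ell+1}$ with $m=n8^{K-\ell}$ and $\sigma=\sigma_\ell:=c_2\sqrt{(d+\ell)/m}$. Deploy the incumbent in the other rounds.
3. Let $V_\ell$ be the set of survivors that lie in $W_\ell$. If there are none, let $V_\ell=V_{\ell+1}$.

At the end of the stage, any member of $V_1$ becomes the incumbent. Stage $K$ lasts between $8^K$ and $2\cdot8^K$ rounds. Hence the $m\le n8^{K-1}$ instances needed for $\hat\Delta$ have been observed before it starts.

**Proposition 3.** *Under a fixed share, the contest learner releases only members of $F$. It satisfies $\mathbb E\,\mathcal E(f_t)\le C\sqrt{d/N_t}$ for every task and every $t\ge0$.*

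Propositions 1–3 together resolve both open problems.

**Corollary 1.** *For every class with $d\ge2$ and all $n\ge1$, $\alpha\in[0,1]$ and $t\ge0$, the minimax expected excess error is*
$$\Theta\Big(\min\Big\{1,\frac{d}{n+(1-\alpha)nt}\Big\}\Big)\quad\text{and}\quad\Theta\Big(\min\Big\{1,\sqrt{\frac{d}{n+(1-\alpha)nt}}\Big\}\Big)$$
*in the realizable and agnostic cases, respectively. The constants are universal. In each case, one learner attains the rate for all $t$ and $\alpha$.*

## 5. Impact of Endogenous Supply

We now turn to realizable tasks in which the human share responds to model quality. A model with error $u$ is guaranteed corrections at rate $u\,s(u)$. This suggests the *break-even error*
$$\rho_s(m)=\inf\{u\in(0,1]:m\,u\,s(u)\ge d\},\qquad\inf\emptyset:=1.$$
It is the smallest error at which $m$ examples are still guaranteed to yield $d$ corrections on average.

### 5.1. Learning without Knowledge of the Supply Curve

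**Proposition 4.** *Under endogenous supply, the majority learner satisfies*
$$\mathbb E R(f_t)\le C\min\{d/n,\ \rho_s(n(t+1))\}$$
*for every realizable task and every $t\ge0$. The bound $C\rho_s(n(t+1))$ also holds when the probability of a human label depends on the instance and the history, provided it is at least $s(R(f_{t-1}))$.*

The second statement allows creators to select which instances they label. If $s$ vanishes near zero, however, $\rho_s$ does not tend to zero, and the guarantee stalls.

### 5.2. Degrading the Model to Restore Supply

Let $\bar s$ be the least concave majorant of $s$ on $[0,1]$. For a given average error, a learner can approach the supply $\bar s$ by mixing a good model with a poor one. The next result uses one additional ability: the learner records the answers that a randomized classifier gave. It still does not see the origin of any label.

**Proposition 5.** *A learner that knows $s$ and records its answers can guarantee*
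$$\mathbb E R(f_t)\le C\Big[\rho_{\bar s}(n(t+1))+\frac1{t+1}\Big]$$
*for every realizable task and every $t\ge0$. When $n=1$, the second term can be dropped.*

The following result shows that a learner that keeps pace with this rate cannot beat it in any round by more than a constant factor.

**Proposition 6.** *Let $d\ge2$, $C_0\ge1$ and $T\ge1$. Suppose an informed learner satisfies $\mathbb E R(f_t)\le C_0\,\rho_{\bar s}(n(t+1))$ for all $t<T$, for every realizable task and every supply rule with curve $s$. Then, for some such task and rule,*
$$\mathbb E R(f_T)\ge\frac{\min\{d/n,\ \rho_{\bar s}(nT)\}}{32(1+C_0)}.$$

In this sense the optimal rate for $n=1$ is $\rho_{\bar s}(t)$. If $s$ is concave, then $\bar s=s$, and the majority learner already attains it.

For example, take $n=1$, $t\ge d$ and $s(u)=\min\{1,2u\}^\gamma$ with $\gamma>0$. The optimal rate is
$$(d/t)^{1/(1+\min\{\gamma,1\})}.$$
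The exponent moves from $1$ to $1/2$ as supply becomes more responsive, and then stays at $1/2$. Even a curve that vanishes near zero permits order $\sqrt{d/t}$, with a constant depending on $s$, as long as $s(1/2)>0$.

## 6. Concluding Remarks

We have determined the optimal realizable and agnostic rates for PAC learning from recursively contaminated labels. Under a fixed human share, hidden origins cost only a constant factor in the worst case. Under endogenous supply, the realizable rate depends on how quickly human labeling declines as the model improves.

Several questions remain. Our guarantees are in expectation, and our learners need not be computationally efficient. The agnostic result uses a fixed share, since the second identity in (1) requires both contestants to face the same $p$. We leave agnostic learning under endogenous supply open. We also do not address the separate questions on mean estimation raised by Amin et al. (2026).

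## References

Aden-Ali I, Høgsgaard MM, Larsen KG, Zhivotovskiy N (2024) Majority-of-three: The simplest optimal learner? *COLT*. arXiv:2403.08831.

Amin K, Bie A, Kong W, Syed U, Vassilvitskii S (2026) Learning from synthetic data: Limitations of ERM. arXiv:2601.15468.

Assouad P (1983) Deux remarques sur l'estimation. *C. R. Acad. Sci. Paris* 296:1021–1024.

Balcan MF, Beygelzimer A, Langford J (2006) Agnostic active learning. *ICML*.

Boucheron S, Bousquet O, Lugosi G (2005) Theory of classification: A survey of some recent advances. *ESAIM Probab. Statist.* 9:323–375.

Dey A, Donoho D (2024) Universality of the $\pi^2/6$ pathway in avoiding model collapse. Preprint.

Dmitriev D, Franck HE, Heinzler C, Sanyal A (2025) Learning in an echo chamber: Online learning with replay adversary. arXiv:2509.25135.

Dudík M, Hsu D, Kale S, Karampatziakis N, Langford J, Reyzin L, Zhang T (2011) Efficient optimal learning for contextual bandits. *UAI*.

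Ehrenfeucht A, Haussler D, Kearns M, Valiant L (1989) A general lower bound on the number of examples needed for learning. *Inform. Comput.* 82:247–261.

Elkan C, Noto K (2008) Learning classifiers from only positive and unlabeled data. *KDD*.

Gerstgrasser M, et al. (2024) Is model collapse inevitable? Breaking the curse of recursion by accumulating real and synthetic data. *COLM*.

Głuch G, Urbanke R (2021) Adversarial robustness: What fools you makes you stronger. arXiv:2102.05475.

Haussler D, Littlestone N, Warmuth MK (1994) Predicting $\{0,1\}$-functions on randomly drawn points. *Inform. Comput.* 115:248–292.

Liu B, Lee WS, Yu PS, Li X (2002) Partially supervised classification of text documents. *ICML*.

Perdomo J, Zrnic T, Mendler-Dünner C, Hardt M (2020) Performative prediction. *ICML*.

Shumailov I, et al. (2024) AI models collapse when trained on recursively generated data. *Nature* 631:755–759.

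Taitler B, Ben-Porat O (2025) Selective response strategies for GenAI. arXiv:2502.00729.

Talagrand M (1994) Sharper bounds for Gaussian and empirical processes. *Ann. Probab.* 22:28–76.

Veselovsky V, Horta Ribeiro M, West R (2023) Artificial artificial artificial intelligence: Crowd workers widely use large language models for text production tasks. Preprint.

Yang SA, Zhang AH (2024) Generative AI and copyright: A dynamic perspective. arXiv:2402.17801.

## Appendix A. Auxiliary Results

Let $\mathcal C$ be a class of sets, and let $\hat\mu$ be the empirical measure of $k\ge1$ independent draws from $\mu$. We use three known results.

**Fact 1.** There is a universal $c_0\ge1$ such that, if $\mathcal C$ has VC dimension at most $d$, then both
$$\mathbb E\sup_{B\in\mathcal C}(\mu(B)-2\hat\mu(B))_+\quad\text{and}\quad\mathbb E\sup_{B\in\mathcal C}(\hat\mu(B)-2\mu(B))_+$$
are at most $c_0(d/k)\log(e+k/d)$. This is the integrated form of the Vapnik–Chervonenkis relative deviation inequalities (Boucheron et al. 2005, Theorem 5.1), combined with Sauer's lemma.

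**Fact 2** (Talagrand 1994; Boucheron et al. 2005, Section 3). If $\mathcal C$ has VC dimension at most $10d$, then with probability at least $1-\delta$,
$$\sup_{B\in\mathcal C}|\hat\mu(B)-\mu(B)|\le C\sqrt{(d+\log(1/\delta))/k}.$$
By Sauer's lemma, this covers the class of sets $\{f\ne f'\}$ with $f,f'\in F$.

**Fact 3** (Haussler et al. 1994). On $n$ realizable examples, the one-inclusion graph predictor has expected error at most $d/(n+1)$.

We also use two elementary bounds. First, $\log v\le v-1$ gives
$$\log(e+z)\le2+\log(1/\eta)+\eta z\qquad(z\ge0,\ 0<\eta\le1).\tag{2}$$
Second, if $J$ is a sum of independent indicators with mean $\nu>0$, Chebyshev's inequality gives
$$\Pr(J<\nu/2)\le4/\nu,\qquad\text{and hence}\qquad\Pr(J<\kappa d)\le4\kappa d/\nu.\tag{3}$$
The last bound is trivial when $\nu<2\kappa d$.

**Lemma A1.** *Let $\mathcal C$ have VC dimension at most $d$, let $G$ be a fixed set, and let $\hat D$ be the empirical measure of $m$ draws from $D$. With $c_1=2c_0+4$,*
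$$\mathbb E\sup_{B\in\mathcal C}\big[D(B\cap G)-4\hat D(B\cap G)\big]\le c_1\frac dm\log\Big(e+\frac{mD(G)}d\Big).$$

*Proof.* Assume $\nu=mD(G)>0$, and let $k$ be the number of draws in $G$. Given $k$, these draws are independent with law $D(\cdot\mid G)$. Let $Y$ be the first supremum in Fact 1 for these draws.

If $k\ge\nu/2$, then $D(G)/k\le2/m$, so $D(B\cap G)\le4\hat D(B\cap G)+D(G)Y$ for all $B$. Since $\log(e+z)/z$ is decreasing,
$$D(G)\,\mathbb E[Y\mid k]\le2c_0(d/m)\log(e+\nu/d).$$
By (3), the event $k<\nu/2$ contributes at most $4D(G)/\nu=4/m$. $\square$

**Lemma A2.** *There is a universal $c_2$ with the following property. Let $\mathcal C$ have VC dimension at most $10d$, let $\ell\ge1$, and put $\sigma=c_2\sqrt{(d+\ell)/k}$. Each statement below fails with probability at most $4^{-\ell-1}$.*

*(i) $\sup_{\mathcal C}|\hat\mu-\mu|\le\sigma$.*

*(ii) If all members of $\mathcal C$ lie in a set $H$ with $\mu(H)\le p$, then $\sup_{\mathcal C}|\hat\mu-\mu|\le\sigma\sqrt p+\sigma^2$.*

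*Proof.* Part (i) is Fact 2. For (ii), let $j$ be the number of draws in $H$. Then
$$|\hat\mu(B)-\mu(B)|\le\frac jk\,|\hat\mu(B\mid H)-\mu(B\mid H)|+\Big|\frac jk-\mu(H)\Big|,$$
where the first term is zero if $j=0$. By Bernstein's inequality, $|j-k\mu(H)|\le C(\sqrt{kp\ell}+\ell)$ except with probability $4^{-\ell-1}/2$. In that case $j\le C(kp+\ell)$. By Fact 2, applied given $j$, the first term is at most $C\sqrt{j(d+\ell)}/k$ for all $B$, except with the same probability. Combining these bounds and taking $c_2$ large proves (ii). $\square$

## Appendix B. Proofs

### Proof of Proposition 1.

(i) Let $x_0,\dots,x_{d-1}$ be shattered by $F$. For $\varepsilon\in(0,1)$, give $x_0$ mass $1-\varepsilon$ and each other point mass $\varepsilon/(d-1)$. Set $f^*(x_0)=0$, and choose the other labels independently and uniformly.

Fix $i\ge1$. Run the process with the same randomness under the two values of $f^*(x_i)$. The runs coincide until a human labels $x_i$. If this has not happened by round $t$, both runs release the same $f_t$, and its error probabilities at $x_i$ in the two runs sum to one. Markov's inequality therefore gives the following implication, with expectations averaged over the labels:
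$$\mathbb E[\#\text{ human labels at }x_i\text{ through round }t]\le\tfrac12\ \text{ for all }i\ge1\quad\Longrightarrow\quad\mathbb E R(f_t)\ge\varepsilon/4.\tag{4}$$
Take $\varepsilon=\frac14\min\{1,d/N_t\}$. The expected count is $\varepsilon N_t/(d-1)\le1/2$. Hence some labeling has $\mathbb E R(f_t)\ge\varepsilon/4$.

(ii) Let $D$ be uniform on $d$ shattered points. For $v\in\{\pm1\}^d$, let $\Pr(y=1\mid x_i)=\frac12+\gamma v_i$, where $\gamma=\frac1{10}\min\{1,\sqrt{d/N_t}\}$. The Bayes classifier belongs to $F$, and departing from it at one point costs $2\gamma/d$.

The learner's output is a randomized function of the instances, the origins and the human labels. For two vectors $v$ differing in one coordinate, the Kullback–Leibler divergence between the laws of these data is at most
$$\frac{N_t}d\cdot\frac{4\gamma^2}{1/4-\gamma^2}\le0.17.$$
By Pinsker's inequality, their total variation distance is below $1/3$. For uniform $v$, the learner thus departs from the Bayes label at each point with probability at least $1/3$. Its average excess error is at least $2\gamma/3$. $\square$

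### Proof of Lemma 1.

Fix $S$ and write $L=R(g)=D(A)$. The class $\mathcal B=\{\{h\ne g\}:h\in F\}$ has VC dimension $d$ and contains $A$. Define
$$Z=\sup\{D(A\setminus B\mid A):B\in\mathcal B,\ B\supseteq S\}\in[0,1],$$
with $Z=0$ if $L=0$. Put $B_j=\{h_j\ne g\}$. The update differs from $g$ exactly on $B_1\cap B_2$. Hence
$$R(g')\le2ZL+D\big((B_1\cap B_2)\setminus A\big).\tag{5}$$

**Step 1: Changes on the sample.** Let $\hat D$ be the empirical measure of $U_1$, and put $w=\mathbb E\hat D(B_1\setminus A)$. Since $A$ is a candidate in the minimization, $\hat D(B_1)\le\hat D(A)$. Thus $\hat D(B_1\setminus A)\le\hat D(A\setminus B_1)$.

Let $k$ be the number of points of $U_1$ in $A$. Given $k$, apply the second bound of Fact 1 to $D(\cdot\mid A)$ and the sets $A\setminus B$. It shows that the expected number of points in $A\setminus B_1$ is at most $2kZ+c_0d\log(e+k/d)$. Since $\mathbb Ek=mL$, Jensen's inequality and (2) with $\eta=1/(128c_0)$ give
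$$w\le2ZL+c_0\frac dm\log\Big(e+\frac{mL}d\Big)\le2ZL+\frac L{128}+\frac{Cd}m.\tag{6}$$

**Step 2: Changes in the population.** Given $S$, the sets $B_1,B_2$ are independent and identically distributed. Let $q(x)=\Pr(x\in B_1)$. For $\lambda\in(0,1)$, let $G_\lambda=\{x\notin A:q(x)>\lambda\}$. By Lemma A1,
$$\lambda D(G_\lambda)\le\mathbb E D(B_1\cap G_\lambda)\le4w+c_1\frac dm\log\Big(e+\frac{mD(G_\lambda)}d\Big).$$
Apply (2) with $\eta=\lambda/(2c_1)$ and rearrange to obtain
$$\lambda D(G_\lambda)\le8w+2c_1\frac dm\Big(2+\log\frac{2c_1}\lambda\Big).$$
Therefore
$$\mathbb E D\big((B_1\cap B_2)\setminus A\big)=\int_{A^c}q^2\,dD=\int_0^12\lambda D(G_\lambda)\,d\lambda\le16w+\frac{Cd}m.$$
Together with (5) and (6), this gives
$$\mathbb E[R(g')\mid S]\le\big(34Z+\tfrac18\big)L+Cd/m.$$

Part (i) follows from $Z\le1$. For (ii), every set $A\setminus B$ in the definition of $Z$ misses all $\kappa d$ draws. Fact 1 then gives $\mathbb EZ\le c_0\log(e+\kappa)/\kappa$. This is at most $1/272$ for a large enough universal $\kappa$. $\square$

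### Proof of Propositions 2 and 4.

We begin with three properties of $\rho_s$. It is nonincreasing, and it satisfies
$$\rho_s(m)\ge\min\{1,d/m\},\qquad\rho_s(m)\le c\,\rho_s(cm)\quad(c\ge1).\tag{7}$$
For the last inequality, call $u$ *feasible* for $m$ if $mu\,s(u)\ge d$. If $u$ is feasible for $cm$, then either $cu>1$ or $cu$ is feasible for $m$.

**The bound in terms of $\rho_s$.** Condition on the history before stage $k$. Write $m=m_k=n2^k$, $L=R(g_k)$, $A=\{g_k\ne f^*\}$ and $\rho=\rho_s(m)$. Attach an independent uniform variable $\omega\in[0,1]$ to each example. The example has a human label when $\omega$ is at most its probability of a human label.

Mark an example in the first block if $x\in A$ and $\omega\le s(L)$. Every marked example is a correction, even when the probability depends on the instance and the history. The number $J$ of marked examples is binomial with mean $mLs(L)$. Given $J$, their instances are independent draws from $D(\cdot\mid A)$. The samples $U_1,U_2$ are independent of the entire first block.

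If $J\ge\kappa d$, the update takes place and Lemma 1(ii) applies. Otherwise, the bound of Lemma 1(i) holds whether or not there is an update. Hence
$$\mathbb E R(g_{k+1})\le L/4+Cd/m+35L\Pr(J<\kappa d).$$
If $L\le\rho$, the last term is at most $35\rho$. If $L>\rho$, then for every feasible $u\le L$, (3) gives
$$L\Pr(J<\kappa d)\le\frac{4\kappa d}{m\,s(L)}\le\frac{4\kappa d}{m\,s(u)}\le4\kappa u.$$
Taking the infimum bounds this quantity by $4\kappa\rho$.

Let $\bar R_k$ be the unconditional expected error of $g_k$. By (7) and $\bar R_{k+1}\le1$, there is a universal $c_3\ge1$ such that
$$\bar R_{k+1}\le\bar R_k/4+c_3\rho_s(m_k).\tag{8}$$
Fact 3 gives $\bar R_0\le\rho_s(m_0)$. Since $\rho_s(m_k)\le2\rho_s(m_{k+1})$, induction yields $\bar R_k\le4c_3\rho_s(m_k)$.

We have $f_t=g_k$ for $3(2^k-1)\le t<3(2^{k+1}-1)$. In this range $n(t+1)\le6m_k$, so (7) gives $\mathbb E R(f_t)\le24c_3\,\rho_s(n(t+1))$.

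**The bound $Cd/n$.** Under the supply rules of Section 3.2, the shares in stage $k$ are determined by $g_k$ and do not depend on the instances. Given $|S|$, all corrections are therefore independent draws from $D(\cdot\mid A)$. Conditional on an update, Lemma 1(ii) applies. Without an update, the error is unchanged. Thus $\bar R_{k+1}\le\bar R_k+Cd/m_k$. Summing over $k$ and using Fact 3 gives $\bar R_k\le Cd/n$. This proves Proposition 4.

For Proposition 2, take $s\equiv p$, so that $\rho_s(m)=\min\{1,d/(pm)\}$. Then use $\max\{n,pn(t+1)\}\ge N_t/2$. $\square$

### Proof of Lemma 2.

Since $p\sigma\le r(p)$, accuracy and (1) show that $p$ is plausible. They also show that
$$\big|\Gamma_p(f)-p[R(f)-R(g)]\big|\le3r(p)\qquad(f\in F).\tag{9}$$
For every $f\in V$, it follows that
$$\Gamma_p(f^\circ)-\Gamma_p(f)\le p\,\mathcal E(f^\circ)+6r(p)\le7r(p).$$
Hence $f^\circ$ survives.

Now let $p>0$, and let $f$ survive through a plausible value $\theta$. Since both $\theta$ and $p$ are plausible,
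$$|\theta-p|\,\hat a(h)\le3r(\theta)+3r(p).\tag{10}$$
By the choice of the contestants, $\hat\Delta\le\hat a(h)$ on $V\times V$. We consider two cases.

1. *$\theta\le2p$.* Then $r(\theta)\le2r(p)$, so (10) gives $|\Gamma_\theta-\Gamma_p|\le9r(p)$ on $V$. Hence $\Gamma_p(f)-\Gamma_p(f^\circ)\le7r(\theta)+18r(p)\le32r(p)$. By (9), $R(f)-R(f^\circ)\le38r(p)/p$.
2. *$\theta>2p$.* Then (10) gives $\hat a(h)\le12r(\theta)/\theta\le12r(p)/p$, because $r(\theta)/\theta$ is decreasing. Hence $R(f)-R(f^\circ)\le D(f\ne f^\circ)\le\hat a(h)+\sigma\le13r(p)/p$.

In both cases $\mathcal E(f)\le39r(p)/p=39(z+z^2)$, where $z=\sigma/\sqrt p$. Since $\mathcal E(f)\le1$, this implies $\mathcal E(f)\le78z$. $\square$

### Proof of Proposition 3.

Fix a stage $K$, and put $\varepsilon_K=\sqrt{d/(n+pn8^K)}$. Choose $f^\circ\in F$ with $\mathcal E(f^\circ)\le c_2\sqrt{d/(n8^K)}$. This bound is at most every $\sigma_\ell$ and every $\tau_\ell$. Define $V_\ell=W_\ell$ for all $\ell>K$. Then $V_\ell\subseteq V_{\ell+1}$ for all $\ell\ge1$.

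**Step 1: Good levels.** Call level $\ell\ge1$ *good* if $\sup_F|\hat R_0-R|\le\tau_\ell$ and, when $\ell\le K$, the contest in window $\ell$ is accurate.

Lemma A2(i) controls $\hat R_0$ and $\hat\Delta$. To control $\hat b$ and $\hat b'$, condition on the history before the window and on the selected rounds. The contestants are then fixed, and the contest examples are independent. Lemma A2(ii) applies with $H$ the event that a label is human. A union bound over these four statements shows that level $\ell$ is bad with probability at most $4^{-\ell}$.

Let $\Lambda$ be the largest bad level, or $0$ if there is none. It is finite because $\tau_\ell\to\infty$. For $j\ge1$, we have $\Pr(\Lambda=j)\le4^{-j}$.

**Step 2: Quality of the sets $V_\ell$.** At a good level, $f^\circ\in W_\ell$, and every member of $W_\ell$ has excess error at most $5\tau_\ell$. Downward induction with Lemma 2 shows that $f^\circ\in V_\ell\subseteq W_\ell$ for all $\ell>\Lambda$. If also $\ell\le K$, then $V_\ell$ consists of survivors.

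Thus, for $\ell>\Lambda$,
$$\sup_{V_\ell}\mathcal E\le\begin{cases}\min\{5\tau_\ell,\ 78\sigma_\ell/\sqrt p\},&\ell\le K,\\[2pt]5\tau_\ell,&\ell>K,\end{cases}$$
where $78\sigma_\ell/\sqrt p=\infty$ if $p=0$. Both expressions are at most $C\sqrt{1+\ell}\,8^{\ell/2}\varepsilon_K\le C3^\ell\varepsilon_K$. For the second expression, this uses $n+pn8^K\le2n8^\ell$.

Since the sets are nested, $\sup_{V_\ell}\mathcal E\le C3^{\max\{\ell,\Lambda+1\}}\varepsilon_K$ for every $\ell$. Taking expectations,
$$\mathbb E\sup_{V_\ell}\mathcal E\le C\varepsilon_K\Big(3^\ell+\sum_{j\ge1}3^{j+1}4^{-j}\Big)\le C3^\ell\varepsilon_K.\tag{11}$$

**Step 3: Quality of each release.** For $K\ge2$, apply (11) with $\ell=1$ to stage $K-1$. The incumbent in stage $K$ then has expected excess error at most $C\varepsilon_{K-1}\le\sqrt8\,C\varepsilon_K$. For $K=1$, Fact 2 bounds this error by $C\sqrt{d/n}\le3C\varepsilon_1$.

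A given round of window $\ell$ is selected with probability $4^{-\ell}$, independently of $V_{\ell+1}$. If it is selected, the deployed classifier lies in $V_{\ell+1}$. The expected excess error in that round is therefore at most
$$C\varepsilon_K+4^{-\ell}\,C3^{\ell+1}\varepsilon_K\le C\varepsilon_K.$$
Finally, if round $t+1$ belongs to stage $K$, then $t\le3\cdot8^K$. Hence $\varepsilon_K\le\sqrt{3d/N_t}$. $\square$

### Proof of Proposition 5.

By Assumption 1, $\bar s$ is nondecreasing, constant on $[1/2,1]$, and continuous on $(0,1]$. Consequently,
$$m\,\rho_{\bar s}(m)\,\bar s(\rho_{\bar s}(m))\le d,\qquad\text{with equality if }\rho_{\bar s}(m)<1.\tag{12}$$

We modify stage $k$ of the majority learner. Write $m=n2^k$ and $\rho=\rho_{\bar s}(m)$. If $\rho\ge1/2$, deploy $g_k$ throughout and keep $g_{k+1}=g_k$. In this case, (8) with $\bar s$ in place of $s$ holds trivially for $c_3\ge2$.

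Otherwise, let $M=\sup_{\rho\le u\le1/2}s(u)/u$. The line $v\mapsto s(\rho)+Mv$ dominates $s$ on $[0,1]$. Hence $\bar s(\rho)\le s(\rho)+M\rho\le2M\rho$. We may therefore choose $u\in[\rho,1/2]$ with
$$(\rho/u)\,s(u)\ge\bar s(\rho)/3.$$
Select $\lceil2^k\rho/u\rceil$ rounds of the first block uniformly at random. In these rounds, deploy $g_k$ with each answer flipped independently with probability $u$. In all other rounds of the stage, deploy $g_k$. Let $S$ consist of the corrections in the selected rounds whose answers were not flipped. Update as before if $|S|\ge\kappa d$.

Condition on $g_k$ and on the selected rounds, and write $L=R(g_k)$. The degraded classifier has error $u+(1-2u)L\in[u,L+u]$, so its human share is at least $s(u)$. Thus $|S|$ is a sum of independent indicators whose mean is at least
$$m\,(\rho/u)\,s(u)(1-u)L\ \ge\ m\,\bar s(\rho)L/6\ =\ dL/(6\rho).$$
Given $|S|$, its points are independent draws from $D$ conditioned on the error region of $g_k$. Lemma 1(ii) and (3) now give
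$$\mathbb E R(g_{k+1})\le L/4+Cd/m+24\kappa\rho.$$
So (8) holds with $\bar s$ in place of $s$. The same induction yields $\bar R_k\le C\rho_{\bar s}(m_k)$.

In any given round, degradation adds at most $u(\rho/u+2^{-k})\le\rho+2^{-k}$ to the expected error. The stated bound follows from $t+1\le6\cdot2^k$ and (7). When $n=1$, (7) also gives $1/(t+1)\le\rho_{\bar s}(t+1)$. $\square$

### Proof of Proposition 6.

Write $\rho_t=\rho_{\bar s}(nt)$. Use the random task from the proof of Proposition 1(i), with
$$\varepsilon=\frac{\min\{d/n,\rho_T\}}{8(1+C_0)}.$$
Let $v(f)$ be the probability that $f$ answers $1$ at $x_0$. Take the supply rule
$$\pi_t(f)=s\big(\varepsilon+(1-\varepsilon)v(f)\big).$$
We have $(1-\varepsilon)v(f)\le R(f)\le\varepsilon+(1-\varepsilon)v(f)$, so this rule respects the curve $s$. It does not depend on the labels of $x_1,\dots,x_{d-1}$. Hence the coupling behind (4) remains valid.

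Extend $\bar s$ as a constant beyond $1$. It is nonnegative and concave, so it is subadditive and satisfies $\bar s(C_0u)\le C_0\bar s(u)$. For $1\le t\le T$, Jensen's inequality and the assumed guarantee give
$$\mathbb E\,p_t\le\bar s\big(\varepsilon+\mathbb E R(f_{t-1})\big)\le\bar s(\rho_T)+C_0\,\bar s(\rho_t).$$
Since $\rho_t\ge\rho_T$, concavity gives $\bar s(\rho_t)/\rho_t\le\bar s(\rho_T)/\rho_T$. Applying (12) twice,
$$\bar s(\rho_t)^2=\rho_t\bar s(\rho_t)\cdot\frac{\bar s(\rho_t)}{\rho_t}\le\frac d{nt}\cdot\frac d{nT\rho_T^2}.$$
It follows that $n\sum_{t=1}^T\bar s(\rho_t)\le2d/\rho_T$. Also, (12) gives $nT\bar s(\rho_T)\le d/\rho_T$.

The expected number of human labels at $x_i$ through round $T$ is therefore at most
$$\frac\varepsilon{d-1}\Big(n+\frac{(1+2C_0)d}{\rho_T}\Big)\le\frac d{d-1}\cdot\frac{2+2C_0}{8(1+C_0)}\le\frac12.$$
By (4), some labeling has $\mathbb E R(f_T)\ge\varepsilon/4$, which is the claimed bound. $\square$
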